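\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm{i}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\step[1]{\par\medskip\noindent{\bf #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
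\DeclareMathOperator{\var}{Var}

\title{Extreme eigenvalues of large-dimensional spiked Fisher matrices\\ at and near the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_1$ and $S_2$ be sample covariance matrices from two $p$-variate populations whose covariance matrices differ by a matrix of fixed rank, the sample sizes being proportional to $p$. Wang and Yao located a phase transition for the extreme eigenvalues of the spiked Fisher matrix $F=S_2^{-1}S_1$, and found their fluctuations when the spikes lie a fixed distance beyond the threshold. We find the fluctuations in the remaining regimes. For spikes below the threshold or within $O(p^{-1/3})$ of it, the largest non-outlying eigenvalues converge jointly, on the scale $p^{-2/3}$, to the Bloemendal--Vir\'ag deformation of the Tracy--Widom law. For spikes that approach the threshold from above at any slower rate, the limit is the spectrum of a finite shifted GOE matrix. The spike eigenvectors are arbitrary and the data need not be Gaussian. The second result assumes four moments. The first needs only the tail condition $x^4\PP(|w|>x)\to0$ on the entries $w$, and this condition on the first sample is necessary. The same results are proved for sample covariance matrices with a general population, and an application to signal detection is given.
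\end{abstract}

\section{Introduction}

Suppose that samples of sizes $T$ and $n$ are drawn from two $p$-variate populations with covariance matrices $\Sigma_1$ and $\Sigma_2$, and let $S_1$ and $S_2$ be the sample covariance matrices. Invariant procedures for comparing the two populations are based on the eigenvalues $l_1\ge\cdots\ge l_p$ of the Fisher matrix $F=S_2^{-1}S_1$. When $p$, $T$ and $n$ grow proportionally and $\Sigma_1-\Sigma_2$ has fixed rank, the empirical distribution of these eigenvalues has the same limit as under $\Sigma_1=\Sigma_2$, namely the law of \citet{Wa80}. One therefore turns to the extreme eigenvalues.

\citet{WY17} showed that these undergo a phase transition of the kind discovered by \citet{BBP05}. A spike, that is, a non-unit eigenvalue of $\Sigma_2^{-1}\Sigma_1$, produces an outlier if it lies beyond an explicit threshold. Otherwise the associated sample eigenvalue tends to an edge of the limiting support. For fixed spikes strictly beyond the threshold they also proved a central limit theorem (CLT), assuming four moments and spike eigenvectors supported on finitely many coordinates. The Gaussian case had been treated by \citet{DJO14}.

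Later work has widened the scope of this CLT. \citet{JHB19} and \citet{JHBL22} allow general covariance matrices and replace the fourth moment by a tail condition, and \citet{XZZ21} allow a growing number of divergent spikes. In all these papers the spikes stay away from the threshold. In the absence of spikes, the Tracy--Widom law for $l_1$ is due to \citet{Jo08} for Gaussian data and to \citet{HPZ16} for data with moments of all orders.

The transition itself is understood mainly for Gaussian models. For real Wishart matrices the critical law was found by \citet{BV13,BV16}, and in rank one also by \citet{Mo12}. \citet{BGS25} described it by a random meromorphic function, the Airy--Green function, and obtained it for Gaussian Wigner, covariance, factor and canonical correlation models; see also \citet{BWZ26} and \citet{LS26}. For non-Gaussian data, the closest result we know is that of \citet{FP09}. They prove universality at the threshold in the one-sample problem, for symmetric sub-Gaussian entries and a diagonal finite-rank perturbation of the identity. Outliers near the threshold were studied by \citet{KY14} for Wigner matrices and by \citet{BKYY16} in the one-sample problem. None of these results covers the spiked Fisher matrix.

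The contributions of this paper are as follows. Theorem~\ref{thm:F} gives the joint limiting distribution of the extreme eigenvalues of $F$ for spikes below the threshold and inside the critical window. For such spikes \citet{WY17} give only the first-order limit. The theorem also carries their CLT down to the critical window, leaving no gap between the two regimes. It allows arbitrary spike eigenvectors and multiplicities, further spikes of any size, and different entry distributions in the two samples. We deduce it from Theorem~\ref{thm:Q}, which establishes the same transition for real sample covariance matrices with a general, non-diagonal population matrix. To our knowledge that theorem is also new. Throughout, the number of spikes is fixed, and we do not revisit the fluctuations of outliers at a fixed distance from the support.

Several of our tools come from the theory of random matrices. We rely on the local law and the edge universality theorem of \citet{KY17}, and we use their Bernoulli interpolation. Passing to the edge limit in the perturbation equation is the idea of \citet{BGS25}. The use of loop equations to remove the factor $T^\eps$ from a local law follows \citet{BMP22}. Green function comparison at the edge goes back to \citet{EYY12}, and the role of the tail condition in the Tracy--Widom law was established by \citet{LY14}, \citet{DY18} and \citet{Ya19}. The main new step is a comparison of resolvent entries, on the scale of their fluctuations, that uses no local law for the heavy-tailed matrix. It combines an $\ell^8$ cutoff with Ward's identity.

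Section~\ref{sec:model} sets up the model and states the results that we quote. Section~\ref{sec:main} states the two theorems and derives the first from the second. The second is proved for Gaussian data in Section~\ref{sec:gauss} and in general in Section~\ref{sec:univ}. Section~\ref{sec:app} treats signal detection, and the Appendix contains three lemmas.

\section{Spiked Fisher matrix and preliminary results}\label{sec:model}

We write $A^*$ for the transpose of $A$. The notation $a\lesssim b$ means $|a|\le Cb$ with $C$ independent of the dimensions, and $a\asymp b$ means $a\lesssim b\lesssim a$.

Let $W=(w_{i\mu})$ and $Z=(z_{ij})$ be independent arrays of sizes $p\times T$ and $p\times n$. Each consists of i.i.d.\ real variables with mean $0$ and variance $1$. The two laws are fixed, may be different, and satisfy
\begin{equation}\label{tail}
x^4\,\PP(|w_{11}|>x)\to0,\qquad x^4\,\PP(|z_{11}|>x)\to0\qquad(x\to\infty).
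\end{equation}
This is weaker than the existence of fourth moments. With the usual normalisation $\Sigma_2=I_p$, $\Sigma_1=\Sigma$, put
\[
S_1=\frac1T\Sigma^{1/2}WW^*\Sigma^{1/2},\qquad S_2=\frac1nZZ^*,\qquad \Sigma=I_p+V\Delta V^*,\qquad \Delta=\diag(a_i-1)_{i\le M}.
\]
Here $M\ge1$ is fixed and $V$ is any deterministic $p\times M$ matrix with orthonormal columns. The spikes $a_1\ge\cdots\ge a_M>0$ are listed with multiplicity and may depend on $p$. We write $c=p/T$ and $y=p/n$ for the \emph{finite-sample} ratios, and assume that they have limits in $(0,\infty)$ and $(0,1)$ respectively as $p\to\infty$. By \citet{Si89} and \citet{Ti15},
\begin{equation}\label{extreme}
\lambda_{\max}(S_2)=(1+\sqrt y)^2+o_P(1),\qquad \lambda_{\min}(S_2)=(1-\sqrt y)^2+o_P(1).
\end{equation}
In particular $F$ is defined with probability tending to one. Let $\gamma=1/(1-y)$, $h=\sqrt{c+y-cy}$, and
\[
\phi(a)=\frac{\gamma a(a-1+c)}{a-\gamma},\qquad a_\pm=\gamma(1\pm h),\qquad b_\pm=\phi(a_\pm)=a_\pm^2,\qquad K_\pm=a_\pm^2(a_\pm-1)^2 .
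\]
In \citet{WY17}, $a_\pm$ are the thresholds, $b_\pm$ are the edges of the support, and $\phi(a)$ is the location of the outlier due to a spike $a$. Note that
\begin{equation}\label{phi}
\phi(a)-b_+=\frac{\gamma(a-a_+)^2}{a-\gamma},\qquad \phi''(a_+)=\frac2h .
\end{equation}

Given $Z$, the Fisher matrix is an instance of the following one-sample model. Let $p\asymp T$, let $P$ be a deterministic positive definite $p\times p$ matrix, and let $t_1\le\cdots\le t_p$ be the eigenvalues of $P^{-1}$. Put
\[
X=T^{-1/2}W,\qquad Q=X^*PX,\qquad f(g)=\frac1g+\frac1T\sum_{k>M}\frac1{t_k-g},
\]
and denote the eigenvalues of $Q$ by $\lambda_1\ge\lambda_2\ge\cdots$. The function $f$ is strictly convex on $(0,t_{M+1})$. Let $g_+$ be its minimiser there, and set $E_+=f(g_+)$ and $\sigma=(f''(g_+)/2)^{1/3}$. We assume that, for a fixed $\tau>0$,
\begin{equation}\label{reg}
t_{M+1}-g_+\ge\tau,\qquad \#\{k:t_k\le1/\tau\}\ge\tau p .
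\end{equation}
This places no restriction on the position of $t_1,\dots,t_M$ relative to $g_+$.

By \eqref{reg} and $f'(g_+)=0$, the numbers $g_+$, $E_+$ and $\sigma$ are of order one. On a disc $\mathcal D$ with centre $g_+$ and radius of order one we can thus write $f-E_+=\mathsf k^2$, where $\mathsf k$ is conformal, real on the real axis, and $\mathsf k'(g_+)=-\sigma^{3/2}$. Let $\tau'>0$ be a small constant. For $|z-E_+|\le\tau'$, $z\notin(-\infty,E_+]$, the two roots of $f=z$ in $\mathcal D$ are $g(z)=\mathsf k^{-1}(\sqrt{z-E_+})$ and $\tilde g(z)=\mathsf k^{-1}(-\sqrt{z-E_+})$. For such $z$ in the upper half-plane $\C^+$,
\begin{equation}\label{sqrt}
g(z)=g_+-\sigma^{-3/2}\sqrt{z-E_+}+O(|z-E_+|),\qquad -\im g(z)\asymp\im\tilde g(z)\asymp\im\sqrt{z-E_+}.
\end{equation}
The function $-g$ is the Stieltjes transform of the deformed Mar\v cenko--Pastur law. By \eqref{reg} and \eqref{sqrt}, its rightmost edge $E_+$ is regular in the sense of \citet{KY17}. The next statement is contained in their Theorem~3.14 and Corollary~3.19; part (b) rests on \citet{LS16}.

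\begin{proposition}\label{prop:KY}
Assume \eqref{reg} with $M=0$. Let the entries of $\sqrt TX$ be independent, with mean $0$, variance $1$, and uniformly bounded moments of each order. Put
\[
G(z)=\begin{pmatrix}-P^{-1}&X\\X^*&-zI_T\end{pmatrix}^{-1},\qquad
\Pi(z)=\begin{pmatrix}(g(z)-P^{-1})^{-1}&0\\0&-g(z)I_T\end{pmatrix}.
\]
{\rm(a)} For all $\eps,D>0$, with probability $1-O(T^{-D})$,
\[
|v^*(G(z)-\Pi(z))v'|\le T^\eps\bigg(\sqrt{\frac{|\im g(z)|}{T\im z}}+\frac1{T\im z}\bigg).
\]
The estimate is uniform in deterministic unit vectors $v,v'$ and in $|z-E_+|\le\tau'$, $\im z\ge T^{-0.9}$.

\noindent{\rm(b)} The sequence $(\sigma^{-1}T^{2/3}(\lambda_k-E_+))_{k\ge1}$ converges in finite-dimensional distributions to the Airy$_1$ point process $\cA_1>\cA_2>\cdots$, the edge limit of the GOE.
\end{proposition}

Here $\cA_1$ has the Tracy--Widom law, and $\cA_k\to-\infty$ almost surely. For $\theta\in\R^r$, let $-\cA_1^\theta\le-\cA_2^\theta\le\cdots$ be the eigenvalues of the stochastic Airy operator
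\[
-\frac{d^2}{dx^2}+rx+\sqrt2\,B_x'\quad\text{on }L^2(\R_+,\R^r),\qquad u'(0)=\diag(\theta)u(0).
\]
In this formula $B_x$ is a real symmetric matrix Brownian motion, with variance $2x$ on the diagonal and $x$ off it. For $r=0$ put $\cA_k^\theta=\cA_k$. We use these laws only through the following case of \citet[Theorem~1.3]{BV16}.

\begin{proposition}\label{prop:BV}
Let $W$ be Gaussian and $p=T$. Let $P$ have the eigenvalues $2-2^{2/3}\theta_iT^{-1/3}$, $i\le r$, all others being $1$. Then $(2^{-4/3}T^{2/3}(\lambda_k-4))_{k\ge1}$ converges in finite-dimensional distributions to $(\cA_k^\theta)_{k\ge1}$.
\end{proposition}

Finally, $\mathcal W_r$ denotes an $r\times r$ GOE matrix, with variance $2$ on the diagonal and $1$ off it.

\section{Fluctuations of the extreme eigenvalues of $F$ across the phase transition}\label{sec:main}

We fix a reference value $a_*$ for the spikes and a scale $\eta$ for the eigenvalues, in one of two regimes.
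\begin{itemize}
\item[(C)] \emph{Critical regime:} $a_*=a_+$ and $\eta=\{K_+^2/(hp^2)\}^{1/3}$.
\item[(S)] \emph{Slightly supercritical regime:} $a_*-a_+\to0$, $p^{1/3}(a_*-a_+)\to\infty$, and $\eta=\{2K_+(a_*-a_+)/(hp)\}^{1/2}$. In this regime the fourth moments of the entries are assumed finite.
\end{itemize}

\begin{theorem}\label{thm:F}
Assume \eqref{tail}, and suppose that the limits
\[
\theta_i=\lim_{p\to\infty}\frac{p\eta}{K_+}(a_*-a_i)\in[-\infty,\infty],\qquad i\le M,
\]
exist. Let $r_0$ of them equal $-\infty$, and let $\theta\in\R^r$ be the vector of the finite ones.
\begin{itemize}
\item[\rm(i)] In regime {\rm(C)}, in the sense of finite-dimensional distributions,
\[
\Big(\frac{l_{r_0+k}-b_+}{\eta}\Big)_{k\ge1}\Longrightarrow(\cA_k^\theta)_{k\ge1}.
\]
\item[\rm(ii)] In regime {\rm(S)}, the vector $\big((l_{r_0+k}-\phi(a_*))/\eta\big)_{1\le k\le r}$ converges in distribution to the decreasingly ordered eigenvalues of $\mathcal W_r-\diag(\theta)$, and $(l_{r_0+r+1}-\phi(a_*))/\eta\to-\infty$ in probability.
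\item[\rm(iii)] In both regimes, $(l_k-\phi(a_*))/\eta\to+\infty$ in probability for $k\le r_0$.
\end{itemize}
If $\lim c<1$, the same holds at the lower edge. One replaces $a_+,b_+,K_+,l_k$ by $a_-,b_-,K_-,l_{p+1-k}$, and reverses the sign of every difference of spikes or of eigenvalues.
\end{theorem}

The limits $\theta_i$ always exist along subsequences. If $c\ge1$ then $a_-\le0$, so there is no transition at the lower edge.

\begin{remark}
The critical window has width $(hK_+/p)^{1/3}$. If no spike lies in it, then $r=0$, and (i) says that the largest non-outlying eigenvalue obeys the Tracy--Widom law, whatever the other spikes are. For an isolated spike $a_i=a_*$, part (ii) gives a normal limit with asymptotic variance $4K_+(a_i-a_+)/(hp)$. This is the leading term, as $a_i\downarrow a_+$, of the variance found by \citet{WY17}. Their limit depends on the fourth moment and on the spike eigenvectors. Theorem~\ref{thm:F} shows that both dependences vanish as soon as $a_i-a_+\to0$, however slowly.
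\end{remark}

\begin{remark}
The condition on $w_{11}$ in \eqref{tail} is necessary for (i), by the classical argument of \citet{Si89}. Let $\Sigma=I_p$, let $z_{11}$ satisfy \eqref{tail}, and suppose that $\PP(|w_{11}|>x_j)\ge\eps x_j^{-4}$ for some $x_j\to\infty$. Fix $L>0$ and choose $p$ so that $L\sqrt T\le x_j\le2L\sqrt T$. Along this subsequence, $\max|w_{i\mu}|>L\sqrt T$ with probability bounded away from zero. On that event $l_1\ge\|S_1\|/\|S_2\|\ge L^2/\|S_2\|$. Taking $L$ large shows that $l_1-b_+$ does not even tend to zero in probability. By symmetry, the condition on $z_{11}$ is necessary at the lower edge.
\end{remark}

For the one-sample model the two regimes are defined as follows.
\begin{itemize}
\item[(C)] $g_*=g_+$ and $\eta=\sigma T^{-2/3}$.
\item[(S)] $\delta:=g_+-g_*\to0$, $T^{1/3}\delta\to\infty$, $\eta=(|f'(g_*)|/T)^{1/2}$, and $\E w_{11}^4<\infty$.
\end{itemize}
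In both cases put $E=f(g_*)$ and $\Psi=1/(T\eta)$.

\begin{theorem}\label{thm:Q}
Assume \eqref{reg} and the first condition in \eqref{tail}. Suppose that $\theta_i=\lim(t_i-g_*)/\Psi\in[-\infty,\infty]$ exists for $i\le M$, and define $r_0$, $r$ and $\theta$ as before. Then {\rm(i)--(iii)} of Theorem~\ref{thm:F} hold with $\lambda_k$ in place of $l_k$, and $E$ in place of $b_+$ and $\phi(a_*)$.
\end{theorem}

From now on $\nu=\log p$ in regime (C) and $\nu=1$ in regime (S). The fourth moments of the entries, truncated at a level of order $\sqrt p$, are then $O(\nu)$.

\begin{proof}[Proof of Theorem~\ref{thm:F}, given Theorem~\ref{thm:Q}]
The nonzero eigenvalues of $F$ are those of $X^*PX$ with $P=\Sigma^{1/2}S_2^{-1}\Sigma^{1/2}$, and this $P$ is independent of $X$. Steps 1 and 2 verify the assumptions of Theorem~\ref{thm:Q} in probability. Step 3 treats the lower edge.

\step{Step 1: the bulk of $P$.}
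Let $s_y$ be the Stieltjes transform of the Mar\v cenko--Pastur law with ratio $y$, and put $t(a)=1/a-y/(a-1)$. The function $t$ is a decreasing bijection from $(\gamma(1+\sqrt y),\infty)$ onto $(0,(1-\sqrt y)^2)$. The equation $g=-1/s_y(g)+1/(1+ys_y(g))$ and the value $s_y(0)=\gamma$ give
\begin{equation}\label{ta}
t(a)\,s_y(t(a))=\frac1{a-1},\qquad \bar f(t(a))=\phi(a),\qquad\text{where }\bar f(g)=\frac1g+c\,s_y(g).
\end{equation}
Since $h^2-y=c(1-y)>0$, the point $t(a_+)$ stays in a compact subset of $(0,(1-\sqrt y)^2)$. A direct computation gives $t'(a_+)=-c/K_+$. By \eqref{phi}, $\bar f$ has a critical point at $t(a_+)$, with value $b_+$ and second derivative $2K_+^2/(hc^2)$.

The number of $t_k$ below $g$ equals the number of negative eigenvalues of $S_2-g\Sigma$. It therefore differs by at most $M$ from the number of eigenvalues of $S_2$ below $g$. In particular
\begin{equation}\label{interlace}
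t_{M+1}\ge\lambda_{\min}(S_2),\qquad t_{p-M}\le\lambda_{\max}(S_2).
\end{equation}
Integrating by parts and using \eqref{extreme}, we get $f(g)=1/g+T^{-1}\tr(S_2-g)^{-1}+O_P(1/p)$, uniformly on a fixed complex disc about $\lim t(a_+)$. By Lemma~\ref{lem:S2} and Cauchy's estimates, $f-\bar f$ and its first two derivatives are $O_P(\nu/p)$ on a smaller disc. Hence
\[
g_+=t(a_+)+O_P(\nu/p),\qquad E_+=b_++O_P(\nu/p),\qquad \sigma^3=K_+^2/(hc^2)+o_P(1).
\]
With \eqref{extreme} and \eqref{interlace}, this shows that \eqref{reg} holds with probability tending to one.

Take $g_*=g_+$ in regime (C) and $g_*=t(a_*)$ in regime (S). In the latter case
\[
f'(g_*)=\frac{\phi'(a_*)}{t'(a_*)}+O_P(1/p)=-\frac{2K_+(a_*-a_+)}{hc}\,(1+o_P(1)).
\]
So in both regimes the ratio of the scales $\eta$ in the two theorems tends to one in probability. Moreover $E=\phi(a_*)+o_P(\eta)$ and $g_*=t(a_*)+o_P(\Psi)$.

\step{Step 2: the spikes of $P$.}
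Let $\varpi=K_+/(p\eta)$. In both regimes $\varpi\to0$ and $\nu/\sqrt p=o(\varpi)$. Fix $x\in\R$, and put $a=a_*-x\varpi$ and $g=t(a)$. Then $(g-g_*)/\Psi\to x$ in probability.

On the event $S_2>g$, let $B=V^*(S_2-g)^{-1}V$. The number of negative eigenvalues of $S_2-g-gV\Delta V^*$ is the number of eigenvalues of $gB^{1/2}\Delta B^{1/2}$ that exceed one. Thus $t_i<g$ if and only if the $i$th largest eigenvalue of $gB^{1/2}\Delta B^{1/2}$ exceeds one. By Ostrowski's theorem on congruences, that eigenvalue is $g(a_i-1)$ times a number between $\lambda_{\min}(B)$ and $\lambda_{\max}(B)$. By Lemma~\ref{lem:S2} and \eqref{ta} it equals
\[
\frac{a_i-1}{a-1}\,\big(1+O_P(\nu/\sqrt p)\big).
\]
Hence, with probability tending to one, $t_i<g$ if $\theta_i<x$, and $t_i\ge g$ if $\theta_i>x$. As $x$ is arbitrary, $(t_i-g_*)/\Psi\to\theta_i$ in probability.

Every subsequence has a further subsequence along which all the convergences above hold almost surely. Along it, Theorem~\ref{thm:Q} applies conditionally on $Z$, and dominated convergence gives (i)--(iii).

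\step{Step 3: the lower edge.}
If $\lim c<1$, then $F^{-1}$ is similar to $(WW^*/T)^{-1}\Sigma^{-1/2}S_2\Sigma^{-1/2}$. This is a spiked Fisher matrix with spikes $1/a_i$ and with $c$ and $y$ interchanged. Mark its parameters by a tilde. From $1-h^2=(1-c)(1-y)$ one finds $\tilde a_+=1/a_-$, $\tilde\phi(1/a)=1/\phi(a)$ and $\tilde K_+=K_-/a_-^6$. With $\tilde a_*=1/a_*$ we then have $\tilde\eta\sim\eta/b_-^2$, and the limits $\theta_i$ agree. It remains to apply the result for the upper edge and take reciprocals.
\end{proof}

\section{Limiting distribution for a Gaussian sample}\label{sec:gauss}

In this section and the next we work under the assumptions of Theorem~\ref{thm:Q}. In regime (S) we have $\kappa:=E-E_+\asymp\delta^2$ and $\eta\asymp(\delta/T)^{1/2}$, so that $\eta/\kappa\to0$ and $\eta/\sqrt\kappa\asymp\Psi$. In both regimes
\begin{equation}\label{scales}
\Psi\lesssim T^{-1/3},\qquad \cN:=T\Psi^2\to\infty,\qquad \nu\,\cN^{-1/3}\to0,
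\end{equation}
because $\cN\asymp T^{1/3}$ in (C) and $\cN\asymp1/\delta$ in (S). Put $\hat\lambda_k=(\lambda_k-E)/\eta$ and $N(x)=\#\{k:\hat\lambda_k>x\}$. Since $\{\hat\lambda_k\le x\}=\{N(x)<k\}$, it is enough to find the joint limit of $N(x)$ at finitely many points $x$ taken from a dense set.

Let $X$ be Gaussian. By rotation invariance we may take $P=\diag(1/t_k)$. Let $X_1$ consist of the first $M$ rows of $X$, and write $Q=Q'+X_1^*\diag(1/t_i)_{i\le M}X_1$. The matrix $Q'$ is independent of $X_1$, and Proposition~\ref{prop:KY} applies to it with the same function $f$. Let $E+\eta\fa_k$ be its eigenvalues in decreasing order, $v_k$ its orthonormal eigenvectors, and $s(z)=T^{-1}\tr(z-Q')^{-1}$. The vectors $\xi_k=\sqrt TX_1v_k$ are i.i.d.\ $N(0,I_M)$ and independent of $(\fa_k)$. For $z=E+\eta\zeta$ define
\begin{align}
\cG(\zeta)&=\frac{g_*I-X_1(z-Q')^{-1}X_1^*}{\Psi}=\frac{g_*}{\Psi}I+\sum_k\frac{\xi_k\xi_k^*}{\fa_k-\zeta},\label{cG}\\
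\fg(\zeta)&=\frac{g_*-s(z)}{\Psi}=\frac{g_*}{\Psi}+\sum_k\frac1{\fa_k-\zeta}.\nonumber
\end{align}

\begin{proposition}\label{prop:gauss}
Theorem~\ref{thm:Q} holds for Gaussian $X$. Moreover, for fixed $\zeta\in\C^+$ and $x\in\R$, the quantities $\cG(\zeta)$, $(\im\cG(\zeta))^{-1}$, $\im\fg(\zeta)$ and $N(x)$ are bounded in probability.
\end{proposition}

\begin{proof}
We first express $N$ through $\cG$, and then find the limit of $\cG$ in each regime.

\step{Step 1: a counting formula.}
For real $z=E+\eta x$, count the positive eigenvalues of
\[
\begin{pmatrix}Q'-z&X_1^*\\X_1&-\diag(t_i)_{i\le M}\end{pmatrix}
\]
by means of each of its two Schur complements. Writing $n_-$ for the number of negative eigenvalues, we obtain almost surely
\[
N(x)=\#\{k:\fa_k>x\}+n_-\Big(\diag\big((t_i-g_*)/\Psi\big)_{i\le M}+\cG(x)\Big).
\]
Let $\cG_\circ$ be the $r\times r$ principal submatrix of $\cG$ indexed by the finite $\theta_i$. Suppose that $\cG(x)$ converges in law, and that $\diag(\theta)+\cG_\circ(x)$ is almost surely invertible in the limit. Taking the Schur complement of the block with divergent diagonal then gives, with probability tending to one,
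\begin{equation}\label{count}
N(x)=r_0+\#\{k:\fa_k>x\}+n_-\big(\diag(\theta)+\cG_\circ(x)\big).
\end{equation}

\step{Step 2: regime (C).}
By \eqref{sqrt} and Lemma~\ref{lem:loop}, for every sufficiently large fixed $v$,
\begin{equation}\label{anchor}
\limsup_{T\to\infty}\E\big|\fg(\ii v)-\sqrt{\ii v}\big|^2\le Cv^{-2},
\end{equation}
with $C$ independent of $v$. Taking imaginary parts gives $\limsup_T\E\sum_k(\fa_k^2+v^2)^{-1}\le Cv^{-1/2}$. On the event $\{\fa_L<-v\}$ this sum is at least $\frac12\sum_{k>L}\fa_k^{-2}$. By Proposition~\ref{prop:KY}(b), the probability of that event tends to one as $T\to\infty$ and then $L\to\infty$. Therefore
\begin{equation}\label{tailsum}
\lim_{L\to\infty}\limsup_{T\to\infty}\PP\Big(\sum_{k>L}\fa_k^{-2}>\eps\Big)=0\qquad\text{for every }\eps>0 .
\end{equation}

Let $\zeta$ range over a finite set of points, each of which is either in $\C^+$, or real and not an atom of any $\cA_k$. Put
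\[
\cG^{v,L}(\zeta)=\sqrt{\ii v}\,I+\sum_{k\le L}\Big(\frac{\xi_k\xi_k^*}{\fa_k-\zeta}-\frac I{\fa_k-\ii v}\Big).
\]
Then
\[
\cG(\zeta)-\cG^{v,L}(\zeta)=\big(\fg(\ii v)-\sqrt{\ii v}\big)I+\sum_{k>L}\frac{(\zeta-\ii v)I}{(\fa_k-\zeta)(\fa_k-\ii v)}+\sum_{k>L}\frac{\xi_k\xi_k^*-I}{\fa_k-\zeta}.
\]
Given $(\fa_k)$, the last sum is centred and has variance $O(\sum_{k>L}|\fa_k-\zeta|^{-2})$. By \eqref{anchor} and \eqref{tailsum}, the right-hand side tends to zero in probability when $T$, then $L$, then $v$ tend to infinity.

For fixed $v$ and $L$, the family $((\fa_k),(\xi_k),\cG^{v,L})$ converges in law by Proposition~\ref{prop:KY}(b), to a limit that depends neither on $P$ nor on $p/T$. Hence the laws of $((\fa_k),(\xi_k),\cG)$ form a Cauchy sequence in the Prokhorov metric, and their limit also depends neither on $P$ nor on $p/T$. The limit law of $((\fa_k),\cG_\circ)$ depends only on $r$.

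The pair formed by $(\fa_k)$ and $\cG(x)-\sum_{k\le r}\xi_k\xi_k^*/(\fa_k-x)$ is independent of $\xi_1,\dots,\xi_r$, and this remains true in the limit. Given that pair, $\det(\diag(\theta)+\cG_\circ(x))$ is a polynomial in an $r\times r$ standard Gaussian matrix $\Xi$. Its part of highest degree is $(\det\Xi)^2/\prod_{k\le r}(\fa_k-x)$, so it is almost surely nonzero. Thus \eqref{count} holds, and the variables $N(x)-r_0$ have a joint limit that depends only on $\theta$.

The model of Proposition~\ref{prop:BV} satisfies our assumptions with $M=r$ and the same $\theta$, since there $g_+$, $E_+$ and $\sigma$ equal $1/2$, $4$ and $2^{4/3}$ up to $O(1/T)$. This identifies the limit as $\#\{k:\cA_k^\theta>x\}$. Finally, $\im\fg(\zeta)$ is bounded in probability by \eqref{tailsum}, and so is $(\im\cG(\zeta))^{-1}$ because $\im\cG(\zeta)\ge\im\zeta\sum_{k\le M}\xi_k\xi_k^*/|\fa_k-\zeta|^2$.

\step{Step 3: regime (S).}
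Since $T^{2/3}\kappa\to\infty$, Proposition~\ref{prop:KY}(b) shows that $Q'\le E_++\kappa/2$ with probability tending to one. On this event $s-g$ is analytic on the disc $|z-E|\le\kappa/4$, and $\fa_1\le-\kappa/(2\eta)\to-\infty$. At the boundary point $z=E+\kappa e^{\ii u}/4$, Lemma~\ref{lem:loop} gives $\E|s(z)-g(z)|\lesssim|\sin u|^{-6}/(T\kappa)$. By Lemma~\ref{lem:cauchy},
\[
\sup_{|z-E|\le\kappa/8}|s(z)-g(z)|=O_P\big(1/(T\kappa)\big)=o_P(\Psi).
\]
Also $g(E)=g_*$, $g'(E)=-1/(T\eta^2)$, and $g''=O(\kappa^{-3/2})$ on the disc. Hence $\fg(\zeta)\to\zeta$ in probability, uniformly on compact sets. In particular $\sum_k\fa_k^{-2}=\fg'(0)\to1$.

Since $\max_k|\fa_k|^{-1}\to0$, a conditional variance bound and Lindeberg's theorem give
\[
\cG(\zeta)=\zeta I+\sum_k\frac{\xi_k\xi_k^*-I}{\fa_k}+o_P(1)\Longrightarrow\zeta I-\mathcal W_M ,
\]
jointly in $\zeta$. By \eqref{count}, $N(x)-r_0$ converges, jointly in $x$, to the number of eigenvalues of $\mathcal W_r-\diag(\theta)$ above $x$. All the assertions follow.
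\end{proof}

\section{Universality of the limiting distribution}\label{sec:univ}

For $z\in\C^+$ let $\Theta(z)=\sum_{k\le T}\arg(z-\lambda_k)$, with arguments in $(0,\pi)$. We write $\E^{\rm G}$ and $\PP^{\rm G}$ when $X$ is Gaussian.

\begin{proposition}\label{prop:comp}
Fix $\zeta_1,\dots,\zeta_J\in\C^+$ and put $z_j=E+\eta\zeta_j$. If $\cF_0:\R^J\to\R$ is smooth with bounded derivatives of orders $0$ to $4$, then
\[
(\E-\E^{\rm G})\,\cF_0\big(\Theta(z_1),\dots,\Theta(z_J)\big)\to0 .
\]
\end{proposition}

\begin{proof}
The proof has four steps.
\begin{itemize}
\item Step 1 expresses $\Theta$ through the resolvent of a model without spikes.
\item Step 2 compares Gaussian entries with bounded ones.
\item Steps 3 and 4 compare bounded entries with those of $X$.
\end{itemize}

\step{Step 1: removing the spikes.}
Let $U=(u_1,\dots,u_M)$ consist of orthonormal eigenvectors of $P^{-1}$ for $t_1,\dots,t_M$. Put
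\[
t_0=2/\tau,\qquad D=\diag(t_0-t_i)_{i\le M}>0,\qquad P_0^{-1}=P^{-1}+UDU^*.
\]
The matrix $P_0$ satisfies \eqref{reg} with $M=0$ and $\tau/2$, and its edge is $E_++O(1/T)$. In this proof $G$, $\Pi$ and $\Theta_0$ refer to $P_0$, and $\Lambda=G-\Pi$. They are always evaluated at one of the $z_j$. By \eqref{sqrt},
\begin{equation}\label{Pi}
\|\Pi\|\lesssim1,\qquad\|\im\Pi\|\lesssim\Psi,
\end{equation}
and the error in Proposition~\ref{prop:KY}(a) is $O(T^\eps\Psi)$.

We embed $\R^p$ in $\R^{p+T}$. The index $i$ now runs over the first $p$ coordinates and $\mu$ over the last $T$. Let $\cV$ be the family consisting of all coordinate vectors and of $u_1,\dots,u_M$, and write $G_{ab}=a^*Gb$. Define
\[
Y(z)=\frac{U^*G(z)U+(t_0-g_*)^{-1}I}{\Psi},\qquad \cY=\big(\Theta_0(z_j),Y(z_j)\big)_{j\le J},\qquad \Phi=\sum_{j\le J}\sum_{a,b\in\cV}|\Lambda_{ab}(z_j)|^8 .
\]

The determinant lemma gives $\det(Q-z)=\det(X^*P_0X-z)\det D\,\det(D^{-1}+U^*GU)$. Hence, whenever $\im Y>0$,
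\begin{equation}\label{Theta}
\Theta=\Theta_0+\im\tr\log(D_0+Y),\qquad D_0=\Psi^{-1}\big(D^{-1}-(t_0-g_*)^{-1}I\big).
\end{equation}
The branch is the principal one, as one sees by replacing $D$ by $\eps D$ and letting $\eps$ decrease from $1$ to $0$. Since $D_0$ is real and symmetric, $\|(D_0+Y)^{-1}\|\le\|(\im Y)^{-1}\|$. So on compact subsets of $\{\im Y>0\}$, all derivatives of \eqref{Theta} in $(\Theta_0,Y)$ are bounded uniformly in $D_0$.

For Gaussian $X$, Schur's formula and \eqref{cG} give $U^*GU=((g_*-t_0)I-\Psi\cG)^{-1}$. Thus $Y=(t_0-g_*)^{-2}\cG+o_P(1)$. By Proposition~\ref{prop:gauss}, for each $\eps>0$ there is a smooth function $0\le\chi_1\le1$ of $(Y(z_j))_j$, compactly supported in $\{\im Y(z_j)>0\text{ for all }j\}$, such that $\liminf\E^{\rm G}\chi_1\ge1-\eps$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let $\cF$ be a smooth function of $\cY$ that may depend on $T$. Assume that its derivatives of orders $0$ to $4$ are uniformly bounded, and that it vanishes when $\max_j\|Y(z_j)\|\ge R$, for a fixed $R$. We shall prove that
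\begin{equation}\label{goal}
\E\big[\cF(\cY)\chi(\Phi)\big]-\E^{\rm G}\cF(\cY)\to0 .
\end{equation}
This suffices. Indeed, the choice $\cF=\chi_1$ gives $\liminf\E[\chi_1\chi(\Phi)]\ge1-\eps$. The choice $\cF=\chi_1\cF_0$, with $\Theta$ given by \eqref{Theta}, then proves the proposition up to an error $O(\eps)$.

We need two deterministic facts. The first is a form of Ward's identity:
\begin{equation}\label{ward}
\sum_{a\in\cV}|U^*Ga|^2\lesssim1+\frac{\|\im U^*GU\|}{\eta}\le1+\cN\|Y\| .
\end{equation}
For the last $T$ coordinates, the resolvent identity gives $\sum_\mu|G_{\mu u}|^2=\im G_{uu}/\im z$. For the others, note that the upper left block of $G$ is $zP_0^{1/2}(P_0^{1/2}XX^*P_0^{1/2}-z)^{-1}P_0^{1/2}$. Then use $\|P_0\|\lesssim1$, the spectral theorem, and the inequality
\[
\Big|\frac z{x-z}\Big|^2\lesssim1+\frac{x}{|x-z|^2}=1+\frac1{\im z}\im\frac z{x-z}\qquad(x\ge0).
\]
The spectral theorem also gives $\|G\|\lesssim1/\eta$.

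The second fact describes a change of one entry. Let $S=\{i,\mu\}$ and $\mathsf J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $X_{i\mu}$ is increased by $x$, and $|x|\,\|G_{SS}\|\le1/2$, then $G$ and $\Theta_0$ become
\begin{equation}\label{onestep}
G-x\,G_{\cdot S}\,\mathsf J(I+xG_{SS}\mathsf J)^{-1}G_{S\cdot}\qquad\text{and}\qquad\Theta_0+\im\tr\log(I+xG_{SS}\mathsf J).
\end{equation}
In particular, if $G_{SS}$ is bounded, then every derivative of $\Theta_0$ in $X_{i\mu}$ is $O(\|\im G_{SS}\|)$.

\step{Step 2: bounded entries.}
Let $\sqrt TX'$ have i.i.d.\ entries whose law is the two-point law with the same first three moments as $w_{11}$. Let $X^{\rm G}$ be an independent Gaussian version of $X$, and evaluate $\cF$ at $\sqrt\beta X'+\sqrt{1-\beta}X^{\rm G}$, $0\le\beta\le1$. Write $\partial=\partial/\partial X_{i\mu}$. The cumulant expansion in $X'_{i\mu}$ and Gaussian integration by parts give
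\begin{equation}\label{cumulant}
\frac d{d\beta}\E\cF=\frac{\sqrt\beta\,\E w_{11}^3}{4T^{3/2}}\sum_{i,\mu}\E\,\partial^3\cF+O\Big(\frac1{T^2}\sum_{i,\mu}\E\sup|\partial^4\cF|\Big).
\end{equation}
The supremum is over changes of the entry $(i,\mu)$ by $O(T^{-1/2})$.

Put $\eps=1/100$ and $\psi=T^\eps\Psi$. Introduce the vectors $\mathbf e=T^{-1/2}\sum_\mu e_\mu$ and $\mathbf p_j=T^{-1/2}\sum_i\Pi_{ii}(z_j)e_i$. By Proposition~\ref{prop:KY}(a), $\Lambda_{ab}\lesssim\psi$ for all $a,b$ in $\cV\cup\{\mathbf e,\mathbf p_1,\dots,\mathbf p_J\}$, outside an event whose probability is smaller than any power of $1/T$, uniformly in $\beta$. That event is negligible since $\|G\|\lesssim T$. By \eqref{onestep}, the bound for $a,b\in\cV$ persists under the supremum in \eqref{cumulant}.

Let $\mathbf g_a=U^*Ga$ and $d_i=|U^*e_i|+\psi$. The columns of $U$ are eigenvectors of $\Pi$, so $|\mathbf g_i|\lesssim d_i$ and $|\mathbf g_\mu|\lesssim\psi$. By \eqref{scales},
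\[
\sum_id_i^2\lesssim T\psi^2,\qquad\sum_id_i^3\lesssim T^{3\eps},\qquad\sum_id_i^4\lesssim1 .
\]
From \eqref{onestep} and \eqref{Pi} we get $|\partial\cY|\lesssim T^\eps d_i$, and $|\partial^k\cY|\lesssim\Psi^{-1}d_i^2$ for $k=2,3,4$. Therefore $|\partial^4\cF|\lesssim\Psi^{-2}d_i^4+\Psi^{-1}d_i^2$. The remainder in \eqref{cumulant} is thus $O(\cN^{-1}+T^{2\eps}\Psi)$, which tends to zero.

For the main term, write $\partial^3\cF=\cF'''[\partial\cY,\partial\cY,\partial\cY]+3\cF''[\partial\cY,\partial^2\cY]+\cF'[\partial^3\cY]$. The bounded forms $\cF',\cF'',\cF'''$ do not depend on $(i,\mu)$, and neither does $m:=\Pi_{\mu\mu}$. Expanding \eqref{onestep} gives
\begin{align*}
\partial Y&=-\Psi^{-1}(\mathbf g_i\mathbf g_\mu^*+\mathbf g_\mu\mathbf g_i^*),&\partial\Theta_0&=2\im G_{i\mu},\\
\partial^2Y&=2m\Psi^{-1}\mathbf g_i\mathbf g_i^*+O(T^\eps d_i),&\partial^2\Theta_0&=O(d_i),\\
\partial^3Y&=6m\Pi_{ii}\,\partial Y+O(T^\eps d_i^2),&\partial^3\Theta_0&=12\im(m\Pi_{ii}G_{i\mu})+O(d_i^2).
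\end{align*}
There are four contributions to $T^{-3/2}\sum_{i,\mu}\partial^3\cF$.
\begin{itemize}
\item The term with $\cF'''$ contributes $O(T^{-1/2+3\eps}\sum_id_i^3)=O(T^{-1/2+6\eps})$.
\item The $O(\cdot)$ terms in the display contribute $O(T^{-1/2+2\eps}\sum_id_i^2)=O(T^{-1/6+4\eps})$.
\item The leading part of $\partial^2Y$ does not depend on $\mu$. Summing $\partial\cY$ over $\mu$ replaces $e_\mu$ by $\sqrt T\mathbf e$, so $|\sum_\mu\partial\cY|\lesssim T^{1/2+\eps}d_i$. The contribution is $O(T^{-1+\eps}\Psi^{-1}\sum_id_i^3)=O(T^{-1/2+4\eps})$.
\item In the leading parts of $\partial^3\cY$, summation replaces $e_\mu$ by $\sqrt T\mathbf e$ and $\Pi_{ii}e_i$ by $\sqrt T\mathbf p_j$. Since $|\mathbf g_{\mathbf p_j}|\lesssim1$ and $|\mathbf g_{\mathbf e}|+|G_{\mathbf p_j\mathbf e}|\lesssim\psi$, the contribution is $O(T^{-1/2+\eps})$.
\end{itemize}
So \eqref{cumulant} tends to zero uniformly in $\beta$. Outside the negligible event we also have $\Phi\lesssim T^2\psi^8\to0$. This proves \eqref{goal} with $X'$ in place of $X$.

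\step{Step 3: replacing one entry.}
Let $\eps_0>0$ be a small constant, and put $\hat X_{i\mu}=X_{i\mu}\mathbf 1(|X_{i\mu}|\le\eps_0)$. By \eqref{tail}, $\PP(\hat X\ne X)\to0$ and
\begin{equation}\label{moments}
\E\hat X_{i\mu}^k-\E(X'_{i\mu})^k=o(T^{-2})\quad(k\le3),\qquad\E\hat X_{i\mu}^4\lesssim\nu T^{-2},\qquad\E|\hat X_{i\mu}|^5=o(T^{-2}).
\end{equation}
Let $X^\beta$ have independent entries, each distributed as $\hat X_{i\mu}$ with probability $\beta$ and as $X'_{i\mu}$ otherwise. Take it independent of $\hat X$ and $X'$. Let $\cF_{i\mu}(x)$ be the value of $\cF(\cY)\chi(\Phi)$ at the matrix $X^\beta$ with its entry $(i,\mu)$ set to $x$. Then
\begin{equation}\label{bern}
\frac d{d\beta}\E\big[\cF(\cY)\chi(\Phi)\big]=\sum_{i,\mu}\E\big[\cF_{i\mu}(\hat X_{i\mu})-\cF_{i\mu}(X'_{i\mu})\big].
\end{equation}
It remains to show that \eqref{bern} tends to zero uniformly in $\beta$.

Fix $(i,\mu)$, and regard all quantities as functions of $x\in[-\eps_0,\eps_0]$. Let $\Omega_{i\mu}$ be the event that $\min_x\Phi(x)\le1$. It depends only on the other entries, and $\cF_{i\mu}\equiv0$ outside it. Wherever $\Phi\le2$, each column $(G_{ab})_{a\in\cV}$ has bounded $\ell^8$ norm, by \eqref{Pi}. By \eqref{onestep}, moving $x$ away from such a point by $x'$ changes $G$ by $O(|x'|)$ in $\ell^8(\cV\times\cV)$. We may thus fix $\eps_0$ so small that, on $\Omega_{i\mu}$, we have $\Phi\le2$ and $4\eps_0\|G_{SS}\|\le1$ on the whole interval.

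From now on we work on $\Omega_{i\mu}$. At $x=0$ define, with maxima taken over $j\le J$,
\begin{gather*}
\rho=1+\max\|Y\|,\qquad\alpha_a=\rho^{-1/2}\max|U^*Ga|,\\
\ell_a=\max\Big(\sum_{b\in\cV}|\Lambda_{ab}|^8\Big)^{1/8},\qquad\omega_a=\max\big(|\Pi_{ai}|+|\Pi_{a\mu}|\big),\\
A=\frac{\alpha_i\alpha_\mu}{\Psi},\qquad B=\frac{\alpha_i^2+\alpha_\mu^2}{\Psi},\qquad\vartheta=\Psi+\ell_i+\ell_\mu+\sum_{a\in\cV}\ell_a\omega_a^2 .
\end{gather*}
Note that $\ell_a\lesssim1$ and $\sum_a\omega_a^2\lesssim1$, so $\vartheta\lesssim1$. Put $\Gamma_{i\mu}=A^4+B^2+B+\vartheta^{1/4}$. We claim that there is a cubic polynomial $q$, determined by the other entries and with coefficients $O(1+\Gamma_{i\mu})$, such that
\begin{equation}\label{taylor}
|\cF_{i\mu}(x)-q(x)|\lesssim\Gamma_{i\mu}\,x^4+|x|^5\qquad(|x|\le\eps_0).
\end{equation}

We first expand the arguments of $\cF\chi$. By \eqref{onestep},
\begin{equation}\label{Yexp}
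Y(x)=Y(0)+xY_1+x^2Y_2(x),\qquad\|Y_1\|\lesssim\rho A,\qquad\|Y_2^{(k)}(x)\|\lesssim\rho B\quad(k\le2).
\end{equation}
The fifth derivatives of $\Theta_0$ and $\Phi$ are bounded on the interval, by \eqref{onestep} and H\"older's inequality. We show that their first four derivatives at $0$ are $O(\vartheta^{1/4})$. For $\Theta_0$ this follows from $\|\im G_{SS}\|\lesssim\Psi+\ell_i+\ell_\mu$.

For $\Phi$, fix $j$ and put $v'_a=|\Lambda_{ai}|+|\Lambda_{a\mu}|$ and $v_a=\omega_a+v'_a$. Then $\|v'\|_8\le\ell_i+\ell_\mu$ and $\|v\|_8\lesssim1$, and every derivative of $G_{ab}$ is $O(v_av_b)$. So the derivatives in question are bounded by a constant times a sum of terms
\[
\sum_{a,b}|\Lambda_{ab}|^{8-k}(v_av_b)^k\le\Phi^{1-k/4}\Big(\sum_{a,b}|\Lambda_{ab}|^4v_a^4v_b^4\Big)^{k/4},\qquad1\le k\le4 .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{a,b}|\Lambda_{ab}|^4v_a^4v_b^4\lesssim\sum_{a,b}\ell_a^4\omega_a^4\omega_b^4+\Phi^{1/2}\|v'\|_8^4\|v\|_8^4\lesssim\vartheta,
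\]
which gives the stated bound.

Suppose that $\rho>2R+2$. If $\cF_{i\mu}(x)\ne0$, then $\|Y(x)-Y(0)\|\ge\rho/2$ for some $j$. By \eqref{Yexp} this forces $1\lesssim A|x|+Bx^2$, and hence $1\lesssim(A^4+B^2)x^4$. Since $\cF$ is bounded, \eqref{taylor} holds with $q=0$.

Suppose now that $\rho\le2R+2$. Up to an error $O(|x|^5)$, the vector $(\cY,\Phi)$ has the form $y_0+xy_1+x^2y_2(x)$, where $|y_1|\lesssim A':=A+\vartheta^{1/4}$ and $|y_2^{(k)}|\lesssim B':=B+\vartheta^{1/4}$ for $k\le2$. For $\tilde\cF=\cF\chi$ we have
\[
\tilde\cF\big(y_0+xy_1+x^2y_2(x)\big)=\tilde\cF(y_0+xy_1)+x^2\,\nabla\tilde\cF(y_0+xy_1)\cdot y_2(x)+O(B'^2x^4).
\]
Expand the first term to third order in $x$, and the coefficient of $x^2$ to first order. The two remainders are $O(A'^4x^4)$ and $O(B'(1+A')^2x^4)$. All three errors are $O(\Gamma_{i\mu}x^4)$, and the coefficients are $O(1+\Gamma_{i\mu})$. This proves \eqref{taylor}.

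By \eqref{moments} and \eqref{taylor}, the absolute value of \eqref{bern} is at most
\begin{equation}\label{reduced}
\frac{C\nu}{T^2}\sum_{i,\mu}\E\big[\Gamma_{i\mu}\mathbf 1_{\Omega_{i\mu}}\big]+o(1).
\end{equation}

\step{Step 4: summing over the entries.}
The variable $\Gamma_{i\mu}\mathbf 1_{\Omega_{i\mu}}$ is independent of $X^\beta_{i\mu}$, and $|X^\beta_{i\mu}|\le2T^{-1/2}$ with probability at least $3/4$. We may therefore restrict the expectation to this event, at the cost of a factor $4/3$. On its intersection with $\Omega_{i\mu}$ we have $\Phi(X^\beta)\le2$. Moreover, restoring the entry changes $G$ by $O(T^{-1/2})$ in $\ell^8(\cV\times\cV)$, and so changes $\rho$ by $O(\cN^{-1/2})=o(1)$. Consequently
\[
\E\big[\Gamma_{i\mu}\mathbf 1_{\Omega_{i\mu}}\big]\lesssim\E\big[\tilde\Gamma_{i\mu}\mathbf 1(\Phi(X^\beta)\le2)\big],
\]
where the tilde means that $\alpha_a$ and $\ell_a$ are replaced by $\tilde\alpha_a=\alpha_a(X^\beta)+T^{-1/2}$ and $\tilde\ell_a=\ell_a(X^\beta)+T^{-1/2}$.

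All pairs $(i,\mu)$ now refer to the same matrix $X^\beta$. By \eqref{ward}, $\sum_a\tilde\alpha_a^2\lesssim\cN$. On $\{\Phi\le2\}$ we have $\sum_a\tilde\alpha_a^8\lesssim1$ and $\sum_a\tilde\ell_a^8\lesssim1$. H\"older's inequality gives $\sum_a\tilde\alpha_a^4\lesssim\cN^{2/3}$ and $\sum_a\tilde\ell_a\lesssim T^{7/8}$. Also $\sum_{i,\mu}\omega_a^2\lesssim T$ for each $a$. Recalling that $\cN=T\Psi^2$, we obtain
\[
\frac1{T^2}\sum_{i,\mu}\tilde A^4\lesssim\cN^{-2/3},\quad\frac1{T^2}\sum_{i,\mu}\tilde B^2\lesssim\cN^{-1/3},\quad\frac1{T^2}\sum_{i,\mu}\tilde B\lesssim\Psi,\quad\frac1{T^2}\sum_{i,\mu}\tilde\vartheta\lesssim T^{-1/8}.
\]
By Jensen's inequality, \eqref{reduced} is $O(\nu\cN^{-1/3}+\nu T^{-1/32})+o(1)$. This tends to zero by \eqref{scales}, and \eqref{goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Let $\mathsf h(u)=\frac12+\frac1\pi(2\arctan u-\arctan\frac u2)$. Its derivative is $6/\{\pi(1+u^2)(4+u^2)\}$. So $\mathsf h$ increases from $0$ to $1$, and $\mathsf h(-u)=1-\mathsf h(u)\asymp(1+u)^{-3}$ for $u\ge0$. For $v>0$ put
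\[
N_v(x)=\sum_k\mathsf h\Big(\frac{\hat\lambda_k-x}v\Big)=\frac{2\Theta(E+\eta(x+\ii v))-\Theta(E+\eta(x+2\ii v))}\pi .
\]
Proposition~\ref{prop:comp} applies to smooth functions of finitely many such variables. A term-by-term comparison shows that, for $0<\eps<1$,
\begin{equation}\label{sandwich}
N(x+\eps)-C\eps^3N_1(x)\le N_{\eps^2}(x)\le N(x-\eps)+C\eps^3N_1(x).
\end{equation}
For Gaussian $X$, interlacing gives $N_1(x)\lesssim M+N(x)+\im\fg(x+\ii)$, which is bounded in probability by Proposition~\ref{prop:gauss}. By Proposition~\ref{prop:comp}, $N_1(x)$ is bounded in probability for general $X$ as well. It is also decreasing in $x$.

Fix finitely many reals $x_j$ and integers $k_j$. Apply Proposition~\ref{prop:comp} to a product of smooth functions of $N_{\eps^2}(x_j\pm\eps)$, equal to $1$ below $k_j+1/3$ and to $0$ above $k_j+2/3$. By \eqref{sandwich},
\[
\PP^{\rm G}\big(N(x_j-2\eps)\le k_j\ \forall j\big)-e\le\PP\big(N(x_j)\le k_j\ \forall j\big)\le\PP^{\rm G}\big(N(x_j+2\eps)\le k_j\ \forall j\big)+e,
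\]
where $e\to0$ as $T\to\infty$ and then $\eps\to0$. At continuity points of the limit law, the result now follows from Proposition~\ref{prop:gauss}.
\end{proof}

\section{Application to large-dimensional signal detection}\label{sec:app}

In the detection problem of \citet{WY17}, $S_2$ is computed from records of pure noise, and each signal corresponds to a spike larger than one. Their estimator of the number of signals is
\[
\hat k=\#\{i:l_i\ge b_++d_p\},\qquad d_p\to0 .
\]
They showed that it is consistent when all spikes are fixed and above the threshold. Theorem~\ref{thm:F} allows both undetectable and barely detectable signals.

\begin{theorem}
In the model of Section~\ref{sec:model}, assume finite fourth moments, $d_p\to0$ and $p^{2/3}d_p\to\infty$. Let $1\le k\le M$ and $\eps>0$ be fixed, and suppose that
\[
a_k\ge a_++(1+\eps)\sqrt{hd_p},\qquad a_i\le a_++O(p^{-1/3})\quad(i>k).
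\]
Then $\PP(\hat k=k)\to1$.
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume that the limits $\theta_i$ exist. In regime (C) we have $r_0=k$, so $l_{k+1}-b_+=O_P(p^{-2/3})=o_P(d_p)$. Next define $a_*>a_+$ by $\phi(a_*)=b_++d_p$. By \eqref{phi}, $a_*-a_+\sim\sqrt{hd_p}$, so regime (S) applies. There $K_+/(p\eta)=o(p^{-1/3})$, and again $r_0=k$. Theorem~\ref{thm:F}(iii) gives $\PP(l_k>b_++d_p)\to1$.
\end{proof}

Thus every spike with $p^{1/3}(a_i-a_+)\to\infty$ is counted for a suitable choice of $d_p$. A spike with $a_i\le a_++O(p^{-1/3})$ is counted for no choice with $p^{2/3}d_p\to\infty$.

\appendix
\section{Some lemmas}

\begin{lemma}\label{lem:cauchy}
If $H$ is analytic on a neighbourhood of the disc $|z-x_0|\le\rho$, then for each integer $k\ge0$,
\[
\sup_{|z-x_0|\le\rho/2}|H(z)|\le C_k\int_0^{2\pi}|H(x_0+\rho e^{\ii u})|\,|\sin u|^k\,du .
\]
\end{lemma}

\begin{proof}
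Apply Cauchy's formula to $H(z)\{1-(z-x_0)^2/\rho^2\}^k$.
\end{proof}

\begin{lemma}\label{lem:loop}
In the Gaussian setting of Section~\ref{sec:gauss}, let $z\in\C^+$ satisfy $T^{-2/3}\le|z-E_+|\le\tau'$, and put $\alpha=\im z/|z-E_+|$. Then
\[
\big(\E|s(z)-g(z)|^2\big)^{1/2}\lesssim\frac{\alpha^{-5}}{T\im z}.
\]
\end{lemma}

\begin{proof}
Write $e=|s-g|$, $d=|z-E_+|^{1/2}$ and $\varrho=1/(T\im z)$. We always have $e\lesssim1/\im z$. If $\im z<T^{-0.9}$, then $\alpha^{-5}\ge T$ and there is nothing to prove. So assume $\im z\ge T^{-0.9}$.

Let $0\le\chi_2\le1$ be a smooth function supported in $\mathcal D$ and equal to $1$ on the concentric disc of half the radius. If $\tau'$ is small, Proposition~\ref{prop:KY}(a) shows that $s$ lies in this smaller disc with probability $1-O(T^{-100})$. Put $\cP(s)=s(z-f(s))$. On $\mathcal D$ we have $|\cP(s)|\asymp|s-g||s-\tilde g|$. Since $\im s<0$, \eqref{sqrt} gives $\alpha d\lesssim|s-\tilde g|$. Also $|g-\tilde g|\lesssim d$. Hence, on $\mathcal D$,
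\begin{equation}\label{stab}
\alpha\,e(e+d)\lesssim|\cP|\lesssim e(e+d),\qquad|\cP'|\lesssim e+d .
\end{equation}

Let $x_k\in\R^T$, $k>M$, be the rows of $X$, so that $Q'=\sum_{k>M}x_kx_k^*/t_k$. Put $R=(z-Q')^{-1}$ and $q_k=x_k^*Rx_k$. From $\sum_kq_k/t_k=T(zs-1)$ we obtain
\[
\cP(s)=\frac1T\sum_{k>M}\frac{(1-s/t_k)q_k-s}{t_k-s}.
\]
For a smooth compactly supported function $H$ of $s$, Gaussian integration by parts in $x_k$ gives
\[
\E\big[\{(1-s/t_k)q_k-s\}H\big]=\frac1T\E\Big[\frac{x_k^*R^2x_k}{t_k}H+x_k^*R\,\nabla_{x_k}H\Big],\qquad\nabla_{x_k}s=\frac{2R^2x_k}{Tt_k}.
\]
Take $H=\chi_2(s)\overline{\cP(s)}/(t_k-s)$ and sum over $k$. We use \eqref{stab}, the bound $\|R\|\le T\varrho$, and the estimate
\[
\frac1{T^2}\sum_k\frac{x_k^*R\bar Rx_k}{t_k}=\frac{\tr Q'R\bar R}{T^2}=-\varrho\im(zs)\lesssim\varrho(e+d).
\]
The result is
\[
\alpha^2\,\E\big[e^2(e+d)^2\big]\lesssim\E\big[(\varrho e+\varrho^2)(e+d)^2\big]+T^{-50}.
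\]
The last term is smaller than $\varrho^2d^2$. Young's inequality therefore gives $\E[e^2(e+d)^2]\lesssim\alpha^{-4}\varrho^2\,\E(e+d)^2$. Since $e^2$ and $(e+d)^2$ are increasing functions of $e$, the left-hand side is at least $\E e^2\,\E(e+d)^2$. Hence $\E e^2\lesssim\alpha^{-4}\varrho^2$.
\end{proof}

The last lemma is standard when fourth moments exist. We include the proof because only \eqref{tail} is assumed.

\begin{lemma}\label{lem:S2}
Fix $x_0\in\R$ and $\rho>0$ with $x_0+\rho<\lim(1-\sqrt y)^2$, and let $v,v'$ be deterministic unit vectors. Uniformly in $|\omega-x_0|\le\rho/2$,
\[
\frac1p\tr(S_2-\omega)^{-1}=s_y(\omega)+O_P\Big(\frac\nu p\Big),\qquad v^*(S_2-\omega)^{-1}v'=s_y(\omega)\,v^*v'+O_P\Big(\frac\nu{\sqrt p}\Big).
\]
\end{lemma}

\begin{proof}
Truncate the entries of $Z$ at $\sqrt n$. By \eqref{tail}, this leaves $Z$ unchanged with probability tending to one, and the truncated entries have mean $o(n^{-3/2})$ and variance $1+o(1/n)$. Standardising them changes $S_2$ by $o_P(1/n)$ in norm. So we may assume $\E z_{11}^4\lesssim\nu$, while keeping \eqref{extreme}.

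By \eqref{extreme} and Lemma~\ref{lem:cauchy}, it suffices to prove both bounds in $L^1$ for $|\omega-x_0|=\rho$, $\im\omega>0$, up to a fixed power of $1/\im\omega$. We write $O_*$ for bounds up to such a factor.

Let $r_j$ be the columns of $Z/\sqrt n$. Put $R=(S_2-\omega)^{-1}$, $R_j=(S_2-r_jr_j^*-\omega)^{-1}$, and
\[
\beta_j=(1+r_j^*R_jr_j)^{-1},\qquad\tilde\beta_j=(1+n^{-1}\tr R_j)^{-1},\qquad\beta_0=(1+n^{-1}\E\tr R_1)^{-1}.
\]
Each of these has modulus at most $|\omega|/\im\omega$. We have $R-R_j=-\beta_jR_jr_jr_j^*R_j$, and
\[
\E|r_j^*Br_j-n^{-1}\tr B|^2\lesssim\nu n^{-2}\|B\|_{\rm HS}^2
\]
for deterministic $B$. It follows that
\[
\E\big|\tr(R-R_j)+\tilde\beta_jn^{-1}\tr R_j^2\big|^2=O_*(\nu/n),\qquad\E|v^*(R-R_j)v'|^2=O_*(\nu/n^2).
\]
The Efron--Stein inequality gives $\var(\tr R)=O_*(\nu)$ and $\var(v^*Rv')=O_*(\nu/n)$, and likewise for $R_1$. The variable $\beta_1^{-1}-\beta_0^{-1}$ is therefore centred with variance $O_*(\nu/n)$. So both $\E|\beta_1-\beta_0|^2$ and $\E\beta_1-\beta_0$ are $O_*(\nu/n)$.

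It remains to find the means. We use the identity $I+\omega R=\sum_j\beta_jr_jr_j^*R_j$. For $s_0=\E\tr R/p$, its trace gives $y(1+\omega s_0)=1-\E\beta_1$. As $\beta_0^{-1}=1+ys_0+O_*(1/n)$, we get
\[
y\omega s_0^2+(\omega+y-1)s_0+1=O_*(\nu/n).
\]
The roots of this quadratic are $s_y$ and $1/(y\omega s_y)$. The second has imaginary part at most $-\im\omega/C$, whereas $\im s_0>0$. Hence $s_0=s_y+O_*(\nu/n)$, and $\beta_0-\omega=1/s_y+O_*(\nu/n)$. The same identity and the Cauchy--Schwarz inequality give
\[
v^*v'+\omega\,\E v^*Rv'=\beta_0\,\E v^*Rv'+O_*(\nu/\sqrt n),
\]
that is, $\E v^*Rv'=s_y\,v^*v'+O_*(\nu/\sqrt n)$.
\end{proof}

\end{document}
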